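\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Baxter's Sticky Limit for Polydisperse Discs\\ and for Brownian Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hard spheres with an attractive well of width $\eps\ll1$ and Boltzmann weight of order $1/\eps$ are considered. Baxter's model of sticky spheres is the formal limit $\eps\downarrow0$. Stell found that this model is unstable for equal spheres, and suggested that a continuous distribution of radii would repair it. We prove that this is so in the plane. The pressure is bounded uniformly in $\eps$. If the density of the radii is flat at its zeros, the pressure converges at every activity to that of Baxter's model, whatever the shape of the well. In dimensions $d\geq3$ we confirm Sear's prediction that the instability survives polydispersity. We also prove, in every dimension, that finitely many Brownian spheres converge to the sticky diffusion proposed by Holmes-Cerfon, Gortler and Brenner, as long as the contacts carry no self-stress. This gives convergence for all times for any number of discs with generic radii, and for up to six equal spheres.
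\end{abstract}

\section{Introduction}

Let $d\geq2$ and $0<r_-<r_+$. Consider $N$ balls in $\R^d$ with centres $x=(x_1,\dots,x_N)$ and radii $r=(r_1,\dots,r_N)\in[r_-,r_+]^N$. The gap of a pair $e=\{i,j\}$ is
\[
g_e=|x_i-x_j|-r_i-r_j .
\]
The balls may not overlap, and they attract each other when the gap is at most $\eps$. Thus a configuration has Boltzmann weight
\begin{equation}\label{weight}
W^\eps(x,r)=\prod_e \one_{\{g_e\geq0\}}\big(1+b^\eps(g_e)\big),
\end{equation}
where $b^\eps\geq0$ is supported in $[0,\eps]$. Baxter \cite{Ba} took the square well $b^\eps=\kappa\eps^{-1}\one_{[0,\eps]}$ and let $\eps\downarrow0$, so that $b^\eps$ becomes the Dirac mass $\kappa\delta_0$. The result is a standard model for colloids with short-range attraction. We ask whether this limit exists, both for the thermodynamics and for the Brownian motion of the balls.

The difficulty is that $\prod_e\delta_0(g_e)$ need not make sense when the constraints are dependent. Stell \cite{St} showed that the partition function of twelve equal spheres in $\R^3$ diverges as $\eps\downarrow0$. Kallus and Holmes-Cerfon \cite{KH} found a divergence already for nine. Stell suggested that polydispersity should restore stability, and this expectation has been used to justify later work on the model; see \cite{FGG,MF}. Sear \cite{Se} argued against it in three dimensions. His non-rigorous comparison of free energies shows narrowly distributed spheres sorting themselves into crystals of almost equal radii. In the plane, Connelly, Gortler and Theran \cite{CGT} proved that the contact constraints are always independent when the radii are counted as variables. Their result is qualitative, whereas stability requires estimates that are uniform in $N$.

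The limiting dynamics was derived by formal asymptotics by Holmes-Cerfon, Gortler and Brenner \cite{HGB}. It is a diffusion that spends positive time on manifolds of many different dimensions. The one-dimensional case is discussed in \cite{BH}. Related sticky diffusions have been constructed by Dirichlet forms in \cite{FGV,GV}. We know of no earlier proof of stability for Baxter's model in a dimension $d\geq2$, or of the convergence predicted in \cite{HGB}.

We work under the following assumptions.
\begin{enumerate}
\item The function $b^\eps$ is measurable and vanishes outside $[0,\eps]$. For some constant $b_0$,
\begin{equation}\label{A1}
0\leq b^\eps\leq b_0/\eps,\qquad \kappa^\eps:=\int b^\eps(t)\,dt\longrightarrow\kappa\in(0,\infty)\quad\text{as }\eps\downarrow0 .
\end{equation}
\item The radii are distributed with a probability density $p$ that is continuous on $[r_-,r_+]$ and zero elsewhere.
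\item For the convergence of the pressure, and only there, we assume that $p$ is flat at its zeros:
\begin{equation}\label{A3}
p^\gamma\ \text{is Lipschitz on $\R$ for every }\gamma\in(0,1].
\end{equation}
\end{enumerate}

Put $\Lambda_L=[0,L]^d$ and $p_N(r)=\prod_ip(r_i)$. The partition functions and the pressure at activity $z>0$ are
\begin{gather*}
Z^\eps_N(L,r)=\frac1{N!}\int_{\Lambda_L^N}W^\eps\,dx,\qquad
\bar Z^\eps_N(L)=\int Z^\eps_N(L,r)\,p_N(r)\,dr,\\
\Xi^\eps(L,z)=\sum_{N\geq0}z^N\bar Z_N^\eps(L),\qquad
P^\eps(z)=\lim_{L\to\infty}L^{-d}\log\Xi^\eps(L,z).
\end{gather*}

For $d=2$ we now define Baxter's model itself. A graph $G$ on $\{1,\dots,N\}$ is identified with its set of edges. Write $\hat\nabla$ for the gradient in $(x,r)\in\R^{3N}$, and put
\[
\hat J_G=\big[\det(\hat\nabla g_e\cdot\hat\nabla g_{e'})_{e,e'\in G}\big]^{1/2}.
\]
For a vector $t=(t_e)_{e\in G}$ with small nonnegative entries, let
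\[
S_{G,t}=\{(x,r):\ r_-/2<r_i<2r_+,\ \ g_e=t_e\text{ for }e\in G,\ \ g_e\geq0\text{ for }e\notin G\}.
\]
Let $\mu_{G,t}$ be the $(3N-|G|)$-dimensional surface measure on $S_{G,t}$, divided by $\hat J_G$. This is the usual meaning of $\prod_{e\in G}\delta_0(g_e-t_e)\,dx\,dr$; Lemma \ref{LemA} will show that $\hat J_G>0$. Expanding the product \eqref{weight} and using the coarea formula, we get for small $\eps$
\begin{equation}\label{expansion}
\bar Z_N^\eps(L)=\frac1{N!}\sum_G\int\Big(\int\one_{\Lambda_L^N}(x)\,p_N(r)\,d\mu_{G,t}\Big)\prod_{e\in G}b^\eps(t_e)\,dt .
\end{equation}
We define $\bar Z^0_N$, and hence $\Xi^0$ and $P^0$, by \eqref{expansion} with $b^0=\kappa\delta_0$.

\begin{thm}\label{Thm1}
Let $d=2$, and let assumptions 1 and 2 hold.
\begin{enumerate}
\item[(a)] There are $C,\eps_0>0$ such that, for all $N$, $L$, $z$ and $0\leq\eps\leq\eps_0$, the pressure exists and
\[
\bar Z^\eps_N(L)\leq C^Ne^{L^2},\qquad P^\eps(z)\leq C(1+\log^+z).
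\]
Moreover $\bar Z_N^\eps(L)\to\bar Z^0_N(L)$ as $\eps\downarrow0$.
\item[(b)] If \eqref{A3} holds as well, then $P^\eps(z)\to P^0(z)$ as $\eps\downarrow0$, for every $z>0$.
\end{enumerate}
\end{thm}

Part (b) says that the sticky limit and the thermodynamic limit commute, with no restriction on the activity or the stickiness. The limit depends on the well only through $\kappa$. This is an exact form, for discs, of the law of corresponding states of Noro and Frenkel \cite{NF}.

\begin{rem}
Stability holds also for frozen radii, in either order of limits. Let the $r_i$ be independent with density $p$, and let $L^2=N/\rho$. By Markov's inequality and the Borel--Cantelli lemma,
\[
\limsup_{N\to\infty}N^{-1}\log Z^\eps_N(L,r)\leq\log C+1/\rho\quad\text{almost surely.}
\]
By Fatou's lemma the same is true of $\liminf_{\eps\downarrow0}Z_N^\eps(L,r)$.
\end{rem}

The restriction to the plane is necessary. The next theorem makes Sear's mechanism rigorous, for arbitrary radii.

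\begin{thm}\label{Thm2}
Let $d\geq3$ and $b^\eps=\kappa\eps^{-1}\one_{[0,\eps]}$. There are $C,\rho_0>0$ such that, for $0<\rho\leq\rho_0$, small $\eps$ and every sequence of radii in $[r_-,r_+]$,
\[
\liminf_{N\to\infty}N^{-1}\log Z_N^\eps\big((N/\rho)^{1/d},r\big)\geq\log(1/\eps)-C .
\]
Furthermore $P^\eps(z)\to\infty$ as $\eps\downarrow0$, for every $p$ and every $z>0$.
\end{thm}

We turn to the dynamics. Now $d$, $N$ and $r$ are fixed, and $\nabla$ is the gradient in $x$. More generally, we allow $g_e=|x_i-x_j|-\sigma_e$ with arbitrary contact distances $\sigma_e>0$. Let $D=\{x:g_e\geq0\text{ for all }e\}$ and $m^\eps=W^\eps dx$. Let $X^\eps$ be the diffusion in $D$ whose Dirichlet form is the closure in $L^2(m^\eps)$ of
\[
\cE^\eps(f)=\frac12\int|\nabla f|^2\,dm^\eps,\qquad f\in C_c^\infty(D).
\]
Here and below, smooth functions on subsets of $D$ are restrictions of smooth functions on $\R^{dN}$. When $b^\eps$ is smooth on $[0,\infty)$, this process solves
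\[
dX^\eps_t=dB_t+\tfrac12\nabla\log W^\eps(X_t^\eps)\,dt+\sum_e\nabla g_e(X^\eps_t)\,dL^e_t ,
\]
where $B$ is a Wiener process and $L^e$ is the local time of collisions of the pair $e$.

A configuration is \emph{unstressed} if the vectors $\nabla g_e$ of the pairs in contact are linearly independent. The unstressed configurations form a relatively open set $R\subset D$. It is a manifold with corners, whose faces are
\[
M_G=\{x\in R:\ g_e(x)=0\text{ exactly when }e\in G\}.
\]
Let $\nabla_G$ be the gradient along $M_G$, and define $J_G$ like $\hat J_G$ with $\nabla$ in place of $\hat\nabla$. Put
\begin{equation}\label{limitform}
m=\sum_G\kappa^{|G|}J_G^{-1}\,\mathrm{vol}_{M_G},\qquad
\cE(f)=\frac12\sum_G\int_{M_G}|\nabla_Gf|^2\,dm,\quad f\in C_c^\infty(R).
\end{equation}
We shall see that $\cE$ is closable in $L^2(m)$. Its closure is a regular, strongly local Dirichlet form. By \cite[Chapter 7]{FOT} it defines a diffusion $X$ in $R$, up to the time $\zeta$ by which it has left every compact subset of $R$. Integration by parts gives the generator on $M_G$:
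\[
\tfrac12J_G\,\mathrm{div}_{G}\big(J_G^{-1}\nabla_Gf\big)+\frac1{2\kappa}\sum_{e\in G}\nabla_{G\setminus e}f\cdot\nabla g_e .
\]
The first term moves the cluster while keeping its contacts, and the second breaks contacts. This is the sticky diffusion of \cite{HGB}. Near a point of $M_\emptyset$, both $X$ and, for small $\eps$, $X^\eps$ are Wiener processes. So they can be started from every such point.

\begin{thm}\label{Thm3}
Let assumption 1 hold, let $x\in M_\emptyset$ and let $T<\infty$. Let $\Phi$ be a bounded continuous function on $C([0,T],D)$ that vanishes on all paths not contained in some compact set $K\subset R$. Then
\[
\mathbb E_x\Phi(X^\eps)\longrightarrow\mathbb E_x[\Phi(X);\,T<\zeta]\quad\text{as }\eps\downarrow0 .
\]
If $R=D$, then $\zeta=\infty$ and $X^\eps\to X$ weakly in $C([0,T],D)$. This is the case
\begin{enumerate}
\item[(i)] for $d=2$, any $N$, and almost every $r$;
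\item[(ii)] for any $d$ and $N$, and almost every choice of contact distances $(\sigma_e)$;
\item[(iii)] for any $d$ and at most six equal balls.
\end{enumerate}
\end{thm}

\begin{rem}
Seven equal balls have a stressed configuration, namely a regular hexagon with its centre. We do not identify the limit after time $\zeta$. We also leave open whether \eqref{A3} can be dropped, and what happens for $d\geq3$ when $\eps\downarrow0$ is taken first, at frozen radii, and $N\to\infty$ afterwards.
\end{rem}

As an example, let $b^\eps(t)=\eps^{-1}\beta(t/\eps)$, where $\beta\geq0$ is bounded, supported in $[0,1]$ and has integral $\kappa$. Let $p(r)$ be proportional to $\exp\{-1/((r-r_-)(r_+-r))\}$ on $(r_-,r_+)$. All three assumptions hold, however close $r_-$ is to $r_+$.

Section 2 states five lemmas and deduces the theorems from them. Section 3 contains the main estimate, a quantitative version of the independence theorem of \cite{CGT}. In section 4 we use it to bound the weight of a cluster and to close small gaps. Section 5 treats the Dirichlet forms and the three unstressed cases.

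\section{Proof of the Main Theorems}

The letters $c$ and $C$ denote positive constants whose values may change. In the statements about discs they never depend on $N$, $G$, $L$, $t$ or $\eps$. For $d=2$ and $\eps_0>0$, let
\[
\mathcal P_N=\{(x,r):\ r_-/2<r_i<2r_+\text{ for all }i,\ \ g_e>-\eps_0\text{ for all }e\}.
\]

\begin{lem}\label{LemA}
Let $d=2$. There are $\eps_0\in(0,\min(1,r_-/2))$, $\Delta$ and $c$, depending only on $r_\pm$, with the following property. At every point of $\mathcal P_N$, every graph $G\subset\{e:g_e\leq\eps_0\}$ is planar, has degrees at most $\Delta$, and satisfies
\begin{gather}
\Big|\sum_{e\in G}\omega_e\hat\nabla g_e\Big|\geq\frac cN|\omega|\quad\text{for all }\omega\in\R^G,\label{singular}\\
\hat J_G\geq c^N.\label{jacobian}
\end{gather}
\end{lem}

\begin{lem}\label{LemB}
Let $d=2$. If $G$ is a connected graph on $\{1,\dots,N\}$ and $t\in[0,\eps_0]^G$, then
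\[
\mu_{G,t}\{x_1\in\Lambda_L\}\leq C^NL^2 .
\]
\end{lem}

For the next lemma, put
\[
a=2r_++1,\qquad A=\Delta+1,\qquad \ell=\log^2(1/\eps).
\]
Let $\mathcal G_N$ be the set of $(x,r)$ such that $x_i\in[a,\ell-a]^2$ and $p(r_i)\geq\eps^{A+1}$ for all $i$.

\begin{lem}\label{LemC}
Let $d=2$ and assume \eqref{A3}. If $\eps$ is small enough, then for all $N$, $G$ and $t\in[0,\eps]^G$,
\[
\int_{\mathcal G_N}p_N\,d\mu_{G,t}\leq2\int\one_{\Lambda_\ell^N}\,p_N\,d\mu_{G,0}.
\]
\end{lem}

To localize the dynamics, take $\chi\in C_c^\infty(\R^{dN})$ with $0\leq\chi\leq1$ and $D\cap\supp\chi\subset R$, and put $O=D\cap\{\chi>0\}$. Define $\cE^\eps_\chi$ and $\cE_\chi$ on $C_c^\infty(O)$ by replacing $m^\eps$ and $m$ with $\chi^2m^\eps$ and $\chi^2m$. We use the same symbols for the closures, with the value $+\infty$ outside their domains.

We say that $u^\eps\in L^2(\chi^2m^\eps)$ converges \emph{weakly} to $u\in L^2(\chi^2m)$ if the norms are bounded and $\int u^\eps f\chi^2dm^\eps\to\int uf\chi^2dm$ for all $f\in C_c(O)$. The convergence is \emph{strong} if the norms also converge to the norm of $u$.

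\begin{lem}\label{LemD}
The forms above, and $\cE$, are closable. The domains of $\cE^\eps_\chi$ and $\cE_\chi$ contain the constants and the coordinate functions. As $\eps\downarrow0$, the measures $\chi^2m^\eps$ converge weakly to $\chi^2m$, and
\begin{enumerate}
\item[(M1)] if $u^\eps\to u$ weakly, then $\liminf\cE_\chi^\eps(u^\eps)\geq\cE_\chi(u)$;
\item[(M2)] every $u$ is the strong limit of some $u^\eps$ with $\cE^\eps_\chi(u^\eps)\to\cE_\chi(u)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{LemE}
In each of the cases (i)--(iii) of Theorem \ref{Thm3} we have $R=D$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Boxes at distance $a$ do not interact. So, in any dimension, $\Xi^\eps(k(L+a),z)\geq\Xi^\eps(L,z)^{k^d}$ for integers $k\geq 1$. Since $\Xi^\eps$ increases with $L$, the pressure exists in $[0,\infty]$ and
\begin{equation}\label{sup}
P^\eps(z)=\sup_L\,(L+a)^{-d}\log\Xi^\eps(L,z).
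\end{equation}

(a) In \eqref{expansion}, drop the inequalities $g_e\geq0$ between different components of $G$. The integral then factors over the components. By Lemma \ref{LemA}, only planar components contribute. A planar graph on $n$ vertices has at most $3n$ edges, and there are at most $C^nn!$ connected planar graphs on $n$ labelled vertices \cite{Tu}. Hence Lemma \ref{LemB} and the exponential formula give
\[
\Xi^\eps(L,z)\leq\exp\Big(L^2\sum_{n\geq1}(C_1z)^n\Big),\qquad 0\leq\eps\leq\eps_0 .
\]
The choice $z=1/(2C_1)$ yields $\bar Z_N^\eps(L)\leq(2C_1)^Ne^{L^2}$. For $L\geq1$ we have $\bar Z^\eps_N(L)=0$ unless $N\leq CL^2$. The bound on the pressure follows for all $z$.

Next we show that the inner integral in \eqref{expansion} is continuous at $t=0$. Near a point of $S_{G,0}$, Lemma \ref{LemA} allows us to include all the vanishing gaps in a system of coordinates. In these coordinates it is clear that $\mu_{G,t}\to\mu_{G,0}$ vaguely. The integrand is bounded and has compact support. It is continuous except where $x_i\in\partial\Lambda_L$ or $r_i=r_\pm$ for some $i$. These exceptional sets are $\mu_{G,0}$-null, because $S_{G,0}$ is locally invariant under translations and dilations, which cross them transversally. Thus $\bar Z^\eps_N(L)\to\bar Z^0_N(L)$.

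(b) By (a) and \eqref{sup}, $\liminf P^\eps(z)\geq P^0(z)$. For the opposite inequality, cut $\Lambda_{k\ell}$ into $k^2$ squares of side $\ell$. Call a disc \emph{bad} if its centre is within distance $a$ of the boundary of a square, or if $p(r_i)<\eps^{A+1}$.

The centres of the discs of the first kind lie in a set of area at most $Ck^2\ell$, and the hard core allows at most $Ck^2\ell$ of them. The radii of the second kind have probability at most $C\eps^{A+1}$. For small $\eps$, the factors of $W^\eps$ that involve a given disc have product at most $(1+b_0/\eps)^\Delta\leq\eps^{-A}$. Once the bad discs are removed, different squares do not interact. Therefore
\begin{equation}\label{cut}
\Xi^\eps(k\ell,z)\leq(\Xi^*)^{k^2}\,(1+z\eps^{-A})^{Ck^2\ell}\,e^{Ck^2\ell}\,e^{Cz\eps k^2\ell^2},
\end{equation}
where
\[
\Xi^*=\sum_N\frac{z^N}{N!}\int_{\mathcal G_N}W^\eps p_N\,dx\,dr .
\]
Expand $\Xi^*$ as in \eqref{expansion}. Only terms with $|G|\leq3N\leq C\ell^2$ occur, so Lemma \ref{LemC} gives
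\[
\Xi^*\leq2\max(1,\kappa^\eps/\kappa)^{C\ell^2}\,\Xi^0(\ell,z).
\]
Insert this in \eqref{cut} and let $k\to\infty$. For fixed $z$ we obtain
\[
P^\eps(z)\leq\ell^{-2}\log\Xi^0(\ell,z)+C\ell^{-1}\log(1/\eps)+o(1).
\]
The right hand side tends to $P^0(z)$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Each point of the root lattice $A_d$ has $d(d+1)$ nearest neighbours, and $d(d+1)/2>d+2$ for $d\geq3$. A large piece of this lattice therefore gives points $y_1,\dots,y_n$ at mutual distances at least $1$, with $E\geq(d+2)n$ pairs at distance exactly $1$.

Suppose that $n$ balls have radii in an interval $[s,s+\eps/8]$. Put their centres anywhere within distance $\eps/8$ of the sites $(2s+\eps/2)y_i$. Then all gaps are nonnegative, and $E$ of them lie in $[0,\eps]$. The cluster fits in a cube whose side does not depend on $s$ or $\eps$. If $\rho_0$ is small and $N$ is large, the box contains $N$ disjoint cubes of this size.

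Divide $[r_-,r_+]$ into $k\leq C/\eps$ intervals of length at most $\eps/8$. Let $N_j$ be the number of radii in the $j$th interval. Give this class $\lceil N_j/n\rceil$ cubes and $N_j$ sites in them, filling every cube but at most one. The balls can be assigned to the sites of their classes in $\prod_jN_j!\geq N!\,k^{-N}$ ways, and these give disjoint sets of configurations. At least $N/n-k$ clusters are complete. So, for $\eps\leq\kappa$,
\[
Z_N^\eps\big((N/\rho)^{1/d},r\big)\geq k^{-N}(c\eps^d)^N(\kappa/\eps)^{E(N/n-k)} .
\]
Since $E/n-d-1\geq1$, the first claim follows. The bound is uniform in $r$, so it also gives $P^\eps(z)\geq\rho_0(\log(z/\eps)-C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Choose $\chi$ equal to $1$ in a neighbourhood $U$ of $K\cup\{x\}$. Let $Y^\eps$ and $Y$ be the diffusions of $\cE^\eps_\chi$ and $\cE_\chi$. They are conservative, because the constant $1$ belongs to the domains and has zero energy. When killed on leaving $U$, they have the same Dirichlet forms as $X^\eps$ and $X$ killed on leaving $U$; see \cite[Section 4.4]{FOT}. So for the first claim it suffices to show that $Y^\eps\to Y$ weakly when both start from $x$.

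We first start them from the finite invariant measures $\chi^2m^\eps$ and $\chi^2m$. Conditions (M1) and (M2) are Mosco convergence in varying spaces. By \cite[Theorem 2.4]{KS}, they imply that the semigroups take strongly convergent sequences to strongly convergent sequences. Multiplication by a bounded continuous function does the same. Hence the finite-dimensional distributions converge.

For tightness we use the Lyons--Zheng decomposition \cite[Section 5.7]{FOT}. It writes the increment of each coordinate of $Y^\eps$ as half the difference of a forward and a backward martingale increment. Both martingales are continuous with quadratic variation $t$, so they are Wiener processes. This gives a modulus of continuity in probability that is uniform in $\eps$. Thus the stationary path measures converge weakly.

Now let $B$ be a ball of small radius $\delta$ around $x$, with closure in $U\cap M_\emptyset$. For small $\eps$, all the processes are Wiener processes until the exit time $\tau$ from $B$. Let $q_s$ be the density at time $s$ of the Wiener process started from $x$ and killed at $\tau$. Extended by zero, it is bounded and continuous. For a bounded Lipschitz functional $F$, the Markov property gives
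\[
\Big|\mathbb E_xF(Y^\eps)-\int q_s(y)\,\mathbb E_yF\big(Y^\eps_{(\cdot-s)^+}\big)\,\chi^2(y)\,m^\eps(dy)\Big|\leq C_F\big(\delta+\mathbb P_x(\tau\leq s)\big),
\]
and the same holds for $Y$. The integral converges, by the stationary case. Letting $\eps\downarrow0$, then $s\downarrow0$, then $\delta\downarrow0$ proves the first claim.

Suppose that $R=D$. Then no subcollection of the balls has a stressed configuration, since the other balls can be placed far away. Connected clusters form a compact set modulo translations. Dropping the inequalities between the components of each $G$, we get $m\{|x|\leq h\}\leq Ch^{dN}$ for $h\geq1$. The function $|x|$ has gradient at most $1$ on every face. Polynomial growth of its sublevel sets implies conservativeness, by Takeda's test \cite[Section 5.7]{FOT}. So $\zeta=\infty$, and $X^\eps$ is conservative for the same reason. Apply the first claim to a continuous cutoff of $\sup_{t\leq T}|X_t|$, and to its product with an arbitrary bounded continuous functional. This gives weak convergence. The cases (i)--(iii) are Lemma \ref{LemE}.
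\end{proof}

\section{Proof of Lemma \ref{LemA}}

In \cite{CGT}, independence is proved by counting changes of sign as in Cauchy's rigidity theorem. To get a quantitative bound we sum signed areas instead. This device goes back to the proofs by Blaschke and Weyl of the infinitesimal rigidity of convex surfaces.

\begin{proof}[Proof of Lemma \ref{LemA}]
Consider first discs that do not overlap. The segment between the centres of two tangent discs lies in their interiors, except for the point of tangency. No third disc contains that point. So two such segments without a common end are disjoint, and two with a common end have different directions.

These statements involve at most four discs. By compactness modulo translations, there are $\eps_0,\theta_0>0$ such that, on $\mathcal P_N$, the segments with $g_e\leq\eps_0$ do not cross and meet at angles at least $\theta_0$. Thus $G$ is a plane graph with degrees at most $\Delta=\lceil2\pi/\theta_0\rceil$.

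\medskip
\emph{Proof of \eqref{singular}.} Different components involve different variables, so we may assume that $G$ is connected. For an edge $\{i,j\}$, let $\theta_{ij}\in[0,2\pi)$ be the polar angle of $x_j-x_i$. A \emph{flow} is a family of vectors $F_{ij}=-F_{ji}\in\R^2$ indexed by the oriented edges. For a flow $F$, put
\[
Q_i(F)=\sum_{j,k:\ \theta_{ij}<\theta_{ik}}\det(F_{ij},F_{ik}).
\]

We claim first that
\begin{equation}\label{area}
\sum_jF_{ij}=0\ \text{ for all }i\qquad\Longrightarrow\qquad\sum_iQ_i(F)=0 .
\end{equation}
Indeed, a flow without divergence on a connected plane graph comes from a function $h$ on the faces: $F_{ij}=h(\text{left face})-h(\text{right face})$. Let $h_0,h_1,\dots,h_q=h_0$ be the values met on turning counterclockwise around $i$. Then
\[
Q_i(F)=\sum_k\det(h_{k-1}-h_0,\,h_k-h_{k-1})=\sum_k\det(h_{k-1},h_k).
\]
Each edge contributes one term at each of its ends, and the two terms cancel. This proves \eqref{area}.

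Given $\omega\in\R^G$, now take
\[
F_{ij}=\omega_{ij}(\cos\theta_{ij},\sin\theta_{ij}),\qquad f_i=\sum_jF_{ij},\qquad s_i=\sum_j\omega_{ij}.
\]
The component of $\sum_e\omega_e\hat\nabla g_e$ in the variables $(x_i,r_i)$ is $-(f_i,s_i)$. So the left hand side $\eta$ of \eqref{singular} satisfies $\eta^2=\sum_i(|f_i|^2+s_i^2)$. Our second claim is
\begin{equation}\label{vertex}
Q_i(F)\leq-c\sum_j\omega_{ij}^2+C\big(|f_i|^2+s_i^2\big).
\end{equation}
Suppose first that $f_i=0$ and $s_i=0$, and put
\[
v(\theta)=\sum_{j:\ \theta_{ij}\leq\theta}\omega_{ij}\sin(\theta-\theta_{ij}),\qquad0\leq\theta\leq2\pi .
\]
This function vanishes up to the first angle. Since $f_i=0$, it also vanishes from the last angle on. So it is a Lipschitz function on the circle, and $v''+v=\sum_j\omega_{ij}\delta_{\theta_{ij}}$. In particular $\int v=s_i=0$. By Wirtinger's inequality,
\[
Q_i(F)=\sum_k\omega_{ik}v(\theta_{ik})=\int_0^{2\pi}\big(v^2-(v')^2\big)\,d\theta\leq0 .
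\]
Equality forces $v''+v=0$, that is, $\omega_{ij}=0$ for all $j$. Thus the quadratic form $Q_i$ is negative definite on the subspace $\{f_i=0,\ s_i=0\}$.

If \eqref{vertex} failed with $c=1/n$ and $C=n$ for every $n$, we could normalize $\sum_j\omega_{ij}^2=1$ and pass to a limit of the weights and of the differences of angles. There are at most $\Delta$ angles, and they stay $\theta_0$-separated on the circle. In the limit we would have $f_i=0$, $s_i=0$ and $Q_i\geq0$, a contradiction. This proves \eqref{vertex}.

Since $\sum_if_i=0$, there is a flow $F'$ supported on a spanning tree with $\sum_jF'_{ij}=f_i$. On each edge $|F'_{ij}|\leq\sum_k|f_k|\leq\sqrt N\eta$, so the Euclidean norm of $F'$ is at most $CN\eta$. The degrees are bounded, so $\sum_iQ_i$ is a bounded quadratic form on flows. Applying \eqref{area} to $F-F'$ and then using \eqref{vertex}, we get
\[
0=\sum_iQ_i(F-F')\leq-c|\omega|^2+C\big(|\omega|N\eta+N^2\eta^2\big).
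\]
Hence $|\omega|\leq CN\eta$, which is \eqref{singular}.

\medskip
\emph{Proof of \eqref{jacobian}.} Let $\lambda_1\leq\dots\leq\lambda_{|G|}$ be the eigenvalues of the Gram matrix $(\hat\nabla g_e\cdot\hat\nabla g_{e'})$. There are at most $3N$ edges, and their lengths are bounded. Let $h\geq1$. By averaging over translations, some square grid of mesh $h$ meets at most $C_2N/h$ edges, where we may take $C_2\geq2$. After these edges are deleted, each component has at most $Ch^2$ vertices. By \eqref{singular}, applied to each component, the Gram matrix of the remaining edges is at least $ch^{-4}$.

By the min--max principle, $\lambda_j\geq ch^{-4}$ whenever $j>C_2N/h$. Taking $h=2C_2N/j$ gives $\lambda_j\geq c\,(j/3N)^4$, with $c\leq1$. Therefore
\[
\hat J_G^2\geq c^{3N}\Big(\frac{(3N)!}{(3N)^{3N}}\Big)^4\geq(ce^{-4})^{3N}.\qedhere
\]
\end{proof}

\section{Proof of Lemmata \ref{LemB} and \ref{LemC}}

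We use one standard property of $\mu_{G,t}$. Suppose that $(g_G,w)$ are local coordinates, where $g_G=(g_e)_{e\in G}$, and that $dx\,dr=\rho(g_G,w)\,dg_G\,dw$. Then $d\mu_{G,t}=\rho(t,w)\,dw$. In particular, $\mu_{G,t}$ depends only on the map $g_G$ and on Lebesgue measure.

\begin{proof}[Proof of Lemma \ref{LemB}]
We may assume that $S_{G,t}$ is not empty. Then $G$ has degrees at most $\Delta$ and $|G|\leq3N$. Choose a spanning tree. Let $\xi\in\R^{3N-2}$ consist of the radii and of the vectors $x_j-x_i$ along the edges of the tree. The linear map $(x,r)\mapsto(x_1,\xi)$ preserves volume, and the gaps depend only on $\xi$. On $S_{G,t}$ all the coordinates of $\xi$ are bounded by $C$.

The map $(x,r)\mapsto\xi$ has norm at most $C$, because the degrees are bounded. So \eqref{jacobian} implies
\[
\det\big(D_\xi g_G\,(D_\xi g_G)^{T}\big)\geq C^{-2|G|}\hat J_G^2\geq c^N .
\]
By the Cauchy--Binet formula, at each point of $S_{G,t}$ there is a set $I$ of $|G|$ coordinates such that
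\begin{equation}\label{minor}
|\det(\partial g_G/\partial\xi_I)|\geq c^N .
\end{equation}
There are at most $2^{3N}$ choices of $I$. Fix one, and let $\xi'$ be the remaining coordinates of $\xi$. On the part of $S_{G,t}$ where \eqref{minor} holds, $(x_1,\xi')$ are local coordinates and $d\mu_{G,t}\leq C^Ndx_1\,d\xi'$.

For given $(x_1,\xi')$, the points of this part are nondegenerate solutions $\xi_I$ of
\[
|x_i-x_j|^2=(r_i+r_j+t_e)^2,\qquad e=\{i,j\}\in G .
\]
These are $|G|$ equations of degree at most two in $|G|$ unknowns. By B\'ezout's theorem they have at most $2^{|G|}$ nondegenerate solutions. Integrating over $x_1\in\Lambda_L$ and over $\xi'$ in a cube of side $2C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemC}]
We may assume $N\leq C\ell^2$, since otherwise the left hand side is zero. We construct a flow that closes the gaps of $G$ and does not change any other small gap.

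Let $\phi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\eps_0/2]$ and to $0$ on $[\eps_0,\infty)$. On $\mathcal P_N$, let $B$ be the matrix with rows $\phi(g_e)\hat\nabla g_e$, where $e$ runs over all pairs. Put
\[
H=BB^T+\mathrm{diag}\big(1-\phi(g_e)^2\big).
\]
Applying \eqref{singular} to the vector $(\phi(g_e)\omega_e)$ shows that $H\geq cN^{-2}$. Extend $t$ by zero to all pairs, and define the vector field
\[
V=-B^TH^{-1}t .
\]
The entries of $B$ and $H$ and their first derivatives are bounded, and the dimensions of these matrices are at most $3N^2$. Since $N\leq C\log^4(1/\eps)$, for small $\eps$ we have
\begin{equation}\label{small}
|V|+|\mathrm{div}\,V|\leq\eps\,(CN)^C\leq\eps^{1/2}.
\end{equation}
If $g_e\leq\eps_0/2$, then the rows of $H$ and $BB^T$ indexed by $e$ coincide. So
\begin{equation}\label{exact}
\hat\nabla g_e\cdot V=(BV)_e=-t_e\qquad\text{whenever }g_e\leq\eps_0/2 .
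\end{equation}

Let $\Psi$ be the time-one map of $V$. By \eqref{small} it is defined and injective near $S_{G,t}\cap\mathcal G_N$. It moves points by at most $\eps^{1/2}$, and its Jacobian is at least $\exp(-\eps^{1/2})$. By \eqref{exact}, a gap that starts below $\eps_0/4$ changes by exactly $-t_e$. The other gaps remain positive. Hence $\Psi$ maps $S_{G,t}\cap\mathcal G_N$ into $S_{G,0}$, and the centres stay in $\Lambda_\ell$.

The identity $g_G\circ\Psi=g_G-t$ holds in a full neighbourhood of $S_{G,t}\cap\mathcal G_N$. Therefore $\Psi$ carries $(\det D\Psi)\,\mu_{G,t}$ to the restriction of $\mu_{G,0}$ to the image.

It remains to compare the densities. Use \eqref{A3} with $\gamma=1/(4A+4)$. On $\mathcal G_N$ we have $p(r_i)^\gamma\geq\eps^{1/4}$, and $\Psi$ changes $p(r_i)^\gamma$ by at most $C\eps^{1/2}$. Thus
\[
(p_N\circ\Psi)\det D\Psi\geq(1-C\eps^{1/4})^{N/\gamma}\exp(-\eps^{1/2})\,p_N\geq\tfrac12\,p_N
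\]
for small $\eps$. Integration with respect to $\mu_{G,t}$ gives the lemma.
\end{proof}

\section{Proof of Lemmata \ref{LemD} and \ref{LemE}}

\begin{proof}[Proof of Lemma \ref{LemD}]
Write $m^\eps=\sum_Gm_G^\eps$, where $m^\eps_G=\one_D\prod_{e\in G}b^\eps(g_e)\,dx$. Near a point of $R$ with $k$ contacts, choose coordinates $(t,y)\in[0,h)^k\times(-h,h)^{dN-k}$ in which the $t_e$ are the $k$ gaps in question. We take these charts relatively compact, with all other gaps bounded below. If $dx=\rho\,dt\,dy$, then for small $\eps$
\begin{equation}\label{chart}
m^\eps=\rho\prod_e\big(1+b^\eps(t_e)\big)\,dt\,dy,\qquad
m=\rho\prod_e\big(dt_e+\kappa\delta_0(dt_e)\big)\,dy .
\end{equation}
This proves the convergence of the measures, separately for each $G$. The forms with $\eps>0$ are closable, because their weights are locally bounded above and below.

\medskip
\emph{The domain of the limit form.} Call a function $u$ \emph{compatible} if, in every chart, its restriction $u_G$ to each face belongs to $H^1$, and the trace of $u_G$ on $\{t_e=0\}$ is $u_{G\cup e}$ for each $e\notin G$. The trace is continuous on $H^1$. So the energy \eqref{limitform} is a closed form on the compatible functions of finite norm and energy. Hence $\cE$ is closable, and so is $\cE_\chi$.

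We claim that every compatible $u\in L^2(\chi^2m)$ on $O$ with finite energy belongs to the domain of $\cE_\chi$. By truncation we may assume that $u$ is bounded. Let $\theta$ be smooth, equal to $0$ below $-2$ and to $1$ above $-1$. The functions $\theta_j=\theta(j^{-1}\log\chi)$ have compact support in $O$, tend to $1$, and satisfy $\chi|\nabla\theta_j|\leq C/j$. Multiplying by $\theta_j$ and by a partition of unity, we may assume that $u$ is supported in one chart.

In a chart, the form norm is equivalent to that of a product of one-dimensional forms. These are $\int_0^\infty(v')^2dt$ on $L^2(dt+\kappa\delta_0)$ for each variable $t_e$, and the usual form on $L^2(\R)$ for each remaining variable. A compatible function belongs to the domain of the product form. Linear combinations of tensor products of cores form a core for a product form. So $u$ is a limit of smooth functions, and the claim follows.

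The same cutoffs $\theta_j$ show that the constants and the coordinates belong to the domains of $\cE_\chi$ and $\cE^\eps_\chi$.

\medskip
\emph{Proof of (M1).} We may assume that the $u^\eps$ are smooth and, along a subsequence, that their energies converge to a finite lower limit. Fix a chart that is relatively compact in $O$, and a set $G$ of its $k$ contacts. Let $t_G=(t_e)_{e\in G}$, and let $w$ be the other coordinates. Average across the wells of $G$:
\[
u_G^\eps(w)=\int u^\eps(t_G,w)\prod_{e\in G}\frac{b^\eps(t_e)}{\kappa^\eps}\,dt_G .
\]
Since $m^\eps_G\leq m^\eps$, Jensen's inequality shows that $u^\eps_G$ is bounded in $H^1$. Pass to a subsequence along which it converges weakly in $H^1$ to some $u_G$, for every $G$.

For $e\notin G$, the function $u^\eps_{G\cup e}$ is an average of $u_G^\eps$ over $t_e\in[0,\eps]$. Therefore
\[
\big\|u^\eps_{G\cup e}-u^\eps_G|_{t_e=0}\big\|_{L^2}^2\leq\eps\,\|\partial_{t_e}u_G^\eps\|_{L^2}^2\longrightarrow0 ,
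\]
and $u_{G\cup e}$ is the trace of $u_G$. For continuous $f$ supported in the chart,
\[
\int u^\eps f\chi^2\,dm_G^\eps=(\kappa^\eps)^{|G|}\int u_G^\eps(w)\,(f\chi^2\rho)(0,w)\,dw+o(1).
\]
Sum over $G$. The faces carry mutually singular measures, so $u=u_G$ on $M_G$. Thus $u$ is compatible.

Let $q_G(t_G,w)[\nabla_wu]$ be the squared length of the gradient of $u$ along the level set of $t_G$. It is at most $|\nabla u|^2$, and $q_G$ is a positive definite quadratic form with continuous coefficients. Let $\varphi\geq0$ be continuous and supported in the chart. Freezing the coefficients at $t_G=0$ and using Jensen's inequality, we get
\[
\int\varphi|\nabla u^\eps|^2\chi^2\,dm^\eps_G\geq(\kappa^\eps)^{|G|}\int(\varphi\chi^2\rho\,q_G)(0,w)[\nabla_wu_G^\eps]\,dw-o(1).
\]
By weak lower semicontinuity, the lower limit of the right hand side is at least $\int_{M_G}\varphi|\nabla_Gu|^2\chi^2dm$. Sum over $G$ and over a locally finite partition of unity on $O$. This bounds the energy of $u$ by $\liminf\cE^\eps_\chi(u^\eps)$. By the previous step, $u$ belongs to the domain of $\cE_\chi$, and (M1) follows.

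\medskip
\emph{Proof of (M2).} By (M1) and a diagonal argument, it is enough to treat $u=f\in C_c^\infty(O)$. We add to $f$ a small corrector that removes its normal derivatives inside the wells.

Near the compact set $\{x\in D\cap\supp\chi:g_G=0\}$, the vectors $\nabla g_e$, $e\in G$, are independent. So there are smooth functions $\lambda^G_e$, vanishing outside $\supp f$, such that $\nabla f-\sum_{e\in G}\lambda_e^G\nabla g_e$ is orthogonal to all of them. On $M_G$ this vector is $\nabla_Gf$.

Let $\psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\eps$ put
\[
\psi_G^\eps=\prod_{e\in G}\psi(g_e/\eps)\prod_{e\notin G}\big(1-\psi(g_e/\eps)\big),\qquad
f^\eps=f-\sum_G\psi^\eps_G\sum_{e\in G}\lambda^G_e\,g_e .
\]
On $D\cap\supp\psi_G^\eps$ we have $0\leq g_e\leq2\eps$ for $e\in G$. Hence $|f^\eps-f|\leq C\eps$ and $|\nabla f^\eps|\leq C$ on $D$. On the set where $g_e\leq\eps$ for $e\in G$ and $g_e\geq2\eps$ for $e\notin G$,
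\[
\nabla f^\eps=\nabla f-\sum_{e\in G}\lambda_e^G\nabla g_e+O(\eps).
\]
By \eqref{chart}, the complement of this set has $\chi^2m_G^\eps$-measure $O(\eps)$. Therefore
\[
\int|\nabla f^\eps|^2\chi^2\,dm^\eps_G\longrightarrow\int_{M_G}|\nabla_Gf|^2\chi^2\,dm .
\]
Summing over $G$ gives (M2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemE}]
(i) This case is due to \cite{CGT}, and we recall the argument. By Lemma \ref{LemA}, the pairs $(x,r)$ with contact graph $G$ form a manifold on which $g_G$ is a submersion in $(x,r)$. If $r$ is a regular value of the projection $(x,r)\mapsto r$ of this manifold, then $g_G$ is a submersion in $x$ alone. By Sard's theorem, almost every $r$ is a regular value for all $G$.

(ii) If a configuration with contact graph $G$ is stressed, then $(\sigma_e)_{e\in G}$ is a critical value of $x\mapsto(|x_i-x_j|)_{\{i,j\}\in G}$. Sard's theorem applies again.

(iii) Let the diameter be $1$. Suppose that $\sum_j\omega_{ij}(x_j-x_i)=0$ for all $i$, where $\omega\neq0$ is supported on contacts. Discard the points at which all $\omega_{ij}$ vanish. There remain $n\leq6$ points, which span an affine space of some dimension $k$.

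Suppose that $k\leq2$. At a vertex of the convex hull, the edges with $\omega_{ij}\neq0$ are linearly dependent and point into an open half-plane. So there are at least three of them. They make angles of at least $\pi/3$ with each other. Thus the hull is a polygon with all angles at least $2\pi/3$. This forces $n=6$, with all six points being vertices and all angles equal to $2\pi/3$. The two outer edges at each vertex are then sides, so the hexagon is regular with side $1$. The third edge must end at its centre, which is not one of the points. This is a contradiction.

Suppose that $k\geq3$. Call $v\in\R^n$ a \emph{dependency} if $\sum v_i=0$ and $\sum v_ix_i=0$. The dependencies form a space of dimension $n-1-k\leq2$. Define a symmetric matrix by $\Omega_{ij}=-\omega_{ij}$ for $i\neq j$ and $\Omega_{ii}=\sum_j\omega_{ij}$. Its columns are dependencies. With $q_i=|x_i|^2$, we have
\begin{equation}\label{diag}
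(\Omega q)_i=\sum_j\Omega_{ij}|x_j-x_i|^2=-\Omega_{ii}.
\end{equation}
Summing over $i$ shows that $\Omega$ has trace zero. It is nonzero and has rank at most two. So $\Omega=uv^T+vu^T$ for two linearly independent dependencies $u$ and $v$.

Put $\alpha=u\cdot q$, $\beta=v\cdot q$ and $w=\beta u-\alpha v$. Then \eqref{diag} reads $\beta u_i+\alpha v_i=-2u_iv_i$. If $|x_i-x_j|>1$, then $u_iv_j+u_jv_i=0$, and therefore
\[
w_iw_j=(\beta u_i+\alpha v_i)(\beta u_j+\alpha v_j)=4u_iv_iu_jv_j=-4(u_iv_j)^2\leq0 .
\]
Since $w$ is a dependency,
\[
0=\sum_{i,j}w_iw_j\big(|x_i-x_j|^2-1\big)\leq-|w|^2 .
\]
So $w=0$. Hence $\alpha=\beta=0$, and $u_iv_i=0$ for all $i$.

The supports of $u$ and $v$ are thus disjoint. Moreover $\Omega_{ij}\neq0$ whenever $i$ is in one support and $j$ is in the other, so each support lies on a unit sphere. Three distinct points of a sphere are affinely independent. Each support therefore has at least four points, and $n\geq8$. This contradiction completes the proof.
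\end{proof}

\end{document}
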